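\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{question}[theorem]{\sc Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\setminus}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cO}{{\mathcal O}}
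\newcommand{\cP}{{\mathcal P}}

\title[Integral invariant cycles on abelian varieties]{On integral invariant cycles in degenerations of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the local invariant cycle theorem holds with integer coefficients, in every degree, for semistable degenerations of abelian varieties, which answers a question of Arapura, Greer and Zhang. We also prove the $\ell$-adic analogue in any residue characteristic $p\neq\ell$, and a global version up to a factor $2$ which cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a semistable degeneration of projective manifolds over a disk, Clemens and Schmid \cite{Cl, Sc} proved that every rational cohomology class of the general fibre which is fixed by the monodromy comes from the total space. By the decomposition theorem \cite{BBD}, the same holds as soon as the total space is smooth. Friedman and Scattone \cite{FS} showed that for semistable degenerations of K3 surfaces one may take integer coefficients.

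Arapura, Greer and Zhang \cite{AGZ} have recently studied the integral statement for arbitrary semistable degenerations. They proved it for $H^1$, and for $H^2$ when the fibre has trivial Albanese variety, and they found a family of surfaces with $p_g=q=1$ for which it is false. In \cite[\S 1.5]{AGZ} they ask whether it holds in all degrees for semistable degenerations of abelian varieties. Their positive result for $H^2$ never applies to an abelian variety, so the question starts already in degree two.

We show here that the answer is positive. Let us first fix the setting.

By a \emph{degeneration} we mean a projective holomorphic map $f:X\to\Delta$ from a connected complex manifold onto a disk, which is a submersion with connected fibres over the punctured disk $\Delta^*$. We write $X^*:=f^{-1}(\Delta^*)$, we denote by $F$ a general fibre, by $T$ the monodromy, and by $X_0=\sum_i m_iD_i$ the central fibre, and we set $\mu:=\gcd(m_i)$. One says that $f$ is \emph{semistable} if $X_0$ is a reduced divisor with normal crossings. In that case $\mu=1$ and $T$ is unipotent on $H^1(F)$. Cohomology has coefficients in $\bZ$ unless we specify otherwise. Our object of study is the restriction map and its cokernel:
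\[ r^k: H^k(X)\to H^k(F)^T, \qquad Q^k:=\coker r^k. \]
These do not change when $\Delta$ is replaced by a smaller disk, and we shall shrink it without notice. The classical theorem says that $Q^k$ is a finite group, see \cite[\S 6.2]{BBD} or \cite[Theorem 1.1]{AGZ}.

Assume now that the fibres over $\Delta^*$ are abelian varieties of dimension $g\ge 1$. By the monodromy theorem \cite[Theorem 6.1]{Sc}, there is a least integer $m\ge 1$ such that $T^m$ is unipotent on $H^1(F)$, and then $(T^m-1)^2=0$ on this group. Our main result, Theorem \ref{t:main}, is that \emph{$Q^k$ is annihilated by the least common multiple of $m$ and $\mu$, for every $k$}. In particular \emph{$r^k$ is surjective for every $k$ if $f$ is semistable}. There is no condition on the polarisation or on the toric rank, and no base change is needed.

The proof does not compute the cohomology of $X_0$, and does not use a toric model. Its starting point is that the image of the restriction is a subring of $H^*(F)=\ext^* H^1(F)$.

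In \S\ref{s:ring} we show that if $(T-1)^2=0$ on a lattice $M$, then the ring $(\ext^*M)^T$ is generated over $\bZ$ in degrees one and two (Proposition \ref{p:ring}). We adapt to this end the standard basis theorem for Specht modules with two rows \cite[\S 8]{Ja}.

In \S\ref{s:low} we extend the invariant classes of degree at most two, for any monodromy, provided that $f$ has a section (Proposition \ref{p:low}). Like \cite{AGZ}, we compare the Wang sequence with the exact sequence of the pair $(X,X^*)$. Since $H^1(F)\neq 0$, an invariant class has many lifts to $X^*$ and one has to find a good one. We select it by its behaviour under the inversion of the fibres, in the spirit of Lieberman's trick. The existence of such a lift over $\bZ$ rests on Atiyah's argument for the existence of an invariant quadratic refinement \cite[\S 5]{At}.

The main theorem is deduced in \S\ref{s:disk}, together with its consequence for products of curves (Corollary \ref{c:curves}). In \S\ref{s:dvr} we treat an abelian variety with semistable reduction over any strictly henselian discrete valuation ring, and we obtain the invariant cycle theorem with coefficients in $\bZ_\ell$ for every regular proper model and every prime $\ell$ invertible in the ring (Theorem \ref{t:dvr}).

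In \S\ref{s:global} we pass to semistable families with a section over a curve. The global invariant cycle theorem holds over $\bZ$ if the curve is affine, and up to a factor $2$ if it is projective (Theorem \ref{t:global}). Two examples, built on a lattice of the kind found by Langer and L\"uck \cite{LL}, show that this factor is necessary, and that the local theorem fails without unipotency even in the presence of a section.


\section{Unipotent invariants in the exterior algebra}\label{s:ring}

In this section and in the next one, $\Lambda$ denotes either $\bZ$ or $\bZ_\ell$.

\begin{proposition}\label{p:ring}
Let $T$ be an automorphism of a free $\Lambda$-module $M$ of finite rank such that $(T-1)^2=0$. Then the $\Lambda$-algebra $(\ext^*M)^T$ is generated by its elements of degrees $1$ and $2$.
\end{proposition}

The proof rests on two lemmas about polynomials. Let $d_1,\ldots,d_n$ be non-zero elements of $\Lambda$. Let $\cP_n$ be the free $\Lambda$-module spanned by the monomials $x_S:=\prod_{i\in S}x_i$, where $S\subset\{1,\ldots,n\}$, and let
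\[ \partial_n:=\sum_{i=1}^n d_i\frac{\partial}{\partial x_i}:\cP_n\to\cP_n. \]

\begin{lemma}\label{l:sl2}
If $P\in\cP_n$ is non-zero and homogeneous of degree $q$, and if $\partial_nP=0$, then $2q\le n$.
\end{lemma}

\begin{proof}
This is the usual $\mathfrak{sl}_2$ argument. Over the fraction field of $\Lambda$, define $E(x_S):=\sum_{i\notin S}d_i^{-1}x_{S\cup\{i\}}$. Then $(\partial_nE-E\partial_n)x_S=(n-2|S|)x_S$, and by induction on $j\ge1$ we get:
\[ \partial_nE^jP=j(n-2q-j+1)E^{j-1}P. \]
For the least $j\ge1$ such that $E^jP=0$, this yields $n-2q=j-1\ge0$.
\end{proof}

\begin{lemma}\label{l:span}
Assume that $d_1\mid d_2\mid\cdots\mid d_n$. Then $\ker\partial_n$ is spanned over $\Lambda$ by the products
\begin{equation}\label{eq:product}
\prod_{s=1}^q\Bigl(x_{j_s}-\frac{d_{j_s}}{d_{i_s}}\,x_{i_s}\Bigr),
\end{equation}
where $q\ge0$, the $2q$ indices $i_s,j_s$ are distinct, and $i_s<j_s$ for all $s$.
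\end{lemma}

\begin{proof}
These products belong to $\cP_n$ by the divisibility assumption, and they are annihilated by $\partial_n$. We order the monomials by setting $x_S>x_{S'}$ if the largest element of the symmetric difference of $S$ and $S'$ lies in $S$.

The kernel of $\partial_n$ is graded. Let $P\neq0$ be a homogeneous element of it, and let $x_S$ be its largest monomial, with $S=\{j_1<\cdots<j_q\}$. We claim that
\begin{equation}\label{eq:ballot}
j_s\ge 2s\qquad\text{for } s=1,\ldots,q.
\end{equation}
Fix $s$, put $p:=j_s$ and $V:=\{j_{s+1},\ldots,j_q\}$, and write $P=\sum_U P_U\,x_U$, where $U\subset\{p+1,\ldots,n\}$ and $P_U\in\cP_p$. The polynomial $P_V$ is non-zero and homogeneous of degree $s$. If $U$ strictly contains $V$, then $P_U=0$ by the maximality of $x_S$. The coefficient of $x_V$ in $\partial_nP$ is therefore $\partial_pP_V$. Hence $\partial_pP_V=0$, and Lemma \ref{l:sl2} gives $2s\le p$, as claimed.

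By \eqref{eq:ballot}, the complement of $S$ has $j_s-s\ge s$ elements smaller than $j_s$. So its $s$-th smallest element $i_s$ satisfies $i_s<j_s$. The corresponding product \eqref{eq:product} has largest monomial $x_S$, with coefficient $1$. After subtracting a multiple of it from $P$, we conclude by induction on the largest monomial.
\end{proof}

\subsection*{Proof of Proposition \ref{p:ring}}
The submodule $M^T$ is a direct summand of $M$, and $T-1$ induces an injective map $M/M^T\to M^T$. Its Smith normal form provides a basis $u_1,\ldots,u_r,w_1,\ldots,w_h$ of $M^T$, and elements $v_1,\ldots,v_r$ completing it to a basis of $M$, such that
\[ Tv_i=v_i+d_iu_i,\qquad d_1\mid d_2\mid\cdots\mid d_r,\qquad d_i\neq0. \]
The following elements are invariant:
\begin{equation}\label{eq:gens}
w_i,\qquad u_i,\qquad u_i\wedge v_i,\qquad \omega_{ij}:=u_i\wedge v_j-\frac{d_j}{d_i}\,v_i\wedge u_j\quad(i<j).
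\end{equation}
We show that they generate $(\ext^*M)^T$.

Let $M_i$ be the span of $u_i$ and $v_i$. We have the $T$-stable decomposition $\ext^*M_i=\Lambda\oplus M_i\oplus\Lambda(u_i\wedge v_i)$. Therefore $\ext^*M$ is a direct sum of $T$-stable submodules of the form
\[ e\wedge M_{k_1}\wedge\cdots\wedge M_{k_n}\simeq M_{k_1}\otimes\cdots\otimes M_{k_n},\qquad k_1<\cdots<k_n, \]
where $e$ is a product of some of the $w_i$ and of some of the $u_i\wedge v_i$ with $i\notin\{k_1,\ldots,k_n\}$. It suffices to treat one such tensor product, and after renumbering we may assume that it is $M_1\otimes\cdots\otimes M_n$.

We identify this module with $\cP_n$ by $u_i\mapsto1$ and $v_i\mapsto x_i$. Then $T$ acts by $P(x)\mapsto P(x+d)$, where $d=(d_1,\ldots,d_n)$. If $P$ is invariant, then $P(x+td)=P(x)$ for all $t\in\bZ$, hence identically in $t$, and so $\partial_nP=0$. By Lemma \ref{l:span}, $P$ is a combination of the products \eqref{eq:product}. In $\ext^*M$, such a product is equal up to sign to the exterior product of the $\omega_{i_sj_s}$ and of the $u_i$ for the remaining indices $i\le n$.
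\fin

\begin{remark}
The generators \eqref{eq:gens} of degree two need not be Hodge classes on the general fibre of a degeneration. This freedom is essential: the divided powers $\theta^k/k!$ of a polarisation are invariant integral classes, but they are not integral polynomials in $\theta$ in general.
\end{remark}


\section{Symmetric lifts in degrees one and two}\label{s:low}

Let $L$ be a free $\Lambda$-module of finite rank with an automorphism $T$, and let $M:=\Hom(L,\Lambda)$, so that $H^k(L,\Lambda)=\ext^kM$. We form the group $\Pi:=L\rtimes\Lambda$, in which $1\in\Lambda$ acts by $T$. If $\Lambda=\bZ_\ell$, we assume that $T$ is unipotent and we use continuous cohomology. Let $\iota$ be the automorphism $(x,n)\mapsto(-x,n)$ of $\Pi$.

\begin{definition}\label{d:sym}
A class $a$ of degree $k$ is \emph{symmetric} if $\iota^*a=(-1)^ka$. We use the same word for the classes on the total space of a family of abelian varieties, where $\iota$ then denotes the inversion of the fibres.
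\end{definition}

\begin{lemma}\label{l:sym}
For $k=1,2$, every $\alpha\in(\ext^kM)^T$ is the restriction of a symmetric class $a\in H^k(\Pi,\Lambda)$.
\end{lemma}

\begin{proof}
For $k=1$ we take the homomorphism $(x,n)\mapsto\alpha(x)$.

Let $k=2$. We view $\alpha$ as an alternating form on $L$ and choose a bilinear form $\beta$ such that $\alpha(x,y)=\beta(x,y)-\beta(y,x)$. As $\alpha$ is invariant, the form
\[ \sigma(x,y):=\beta(Tx,Ty)-\beta(x,y) \]
is symmetric. So $x\mapsto\sigma(x,x)\bmod 2$ is a linear form on $L/2L$. It vanishes at the vectors of $L/2L$ which are fixed by $T$, hence it factors through the endomorphism $T-1$ of $L/2L$, compare \cite[\S 5]{At}. We may therefore choose $\lambda\in M$ such that
\[ q(x):=\tfrac12\bigl(\sigma(x,x)-\lambda(Tx-x)\bigr) \]
takes values in $\Lambda$. (If $2$ is invertible in $\Lambda$, we just take $\lambda=0$.) We have:
\begin{equation}\label{eq:q}
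q(x+y)-q(x)-q(y)=\sigma(x,y),\qquad q(-x)-q(x)=\lambda(Tx)-\lambda(x).
\end{equation}

Let $H$ be the set $L\times\Lambda$ with the product $(x,s)(y,t)=(x+y,s+t+\beta(x,y))$. This is the central extension of $L$ of class $\alpha$. Define:
\[ \tilde T(x,s):=(Tx,s+q(x)),\qquad \tilde\iota(x,s):=(-x,s+\lambda(x)). \]
The map $\tilde\iota$ is an automorphism of $H$ since $\lambda$ is linear. By the first equality in \eqref{eq:q} so is $\tilde T$, and by the second one they commute. We may form $H\rtimes\Lambda$, where $1$ acts by $\tilde T$. Indeed, if $\Lambda=\bZ_\ell$ then $\tilde T^n(x,s)$ is polynomial in $(n,x,s)$ by the unipotency, and this action of $\bZ$ extends continuously to $\bZ_\ell$.

The group $H\rtimes\Lambda$ is a central extension of $\Pi$ by $\Lambda$, and its class $a$ restricts to $\alpha$ on $L$. Its automorphism $\tilde\iota\times\id$ lifts $\iota$ and is the identity on the central subgroup $\Lambda$. Hence $\iota^*a=a$.
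\end{proof}

We now return to degenerations. We say that a class on $X^*$ \emph{extends} if it is the restriction of a class on $X$.

\begin{lemma}\label{l:mero}
Let $X\to\Delta$ and $Y\to\Delta$ be degenerations, and let $\phi:X^*\to Y^*$ be a holomorphic map over $\Delta^*$ which is the restriction of a meromorphic map from $X$ to $Y$. If an integral or rational class on $Y^*$ extends, then so does its pull-back by $\phi$.
\end{lemma}

\begin{proof}
By resolving the closure of the graph of $\phi$, we get a manifold $Z$ with holomorphic maps $p_1:Z\to X$ and $p_2:Z\to Y$, where $p_1$ is proper and is an isomorphism over $X^*$. For any class $b$ on $Y$, the Gysin image $p_{1*}p_2^*b$ restricts to $\phi^*(b_{|Y^*})$ on $X^*$.
\end{proof}

A degeneration has a generic fibre $X_K$, which is a smooth projective variety over the field $K$ of convergent Laurent series. If $F$ is an abelian variety and $f$ has a section, then $X_K$ is an abelian variety with this section as origin. Its inversion is defined over $K$. It therefore induces an automorphism $\iota$ of $X^*$ to which Lemma \ref{l:mero} applies.

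\begin{proposition}\label{p:low}
Let $f:X\to\Delta$ be a degeneration of abelian varieties which has a section. Then $r^1$ and $r^2$ are surjective, whatever the monodromy.
\end{proposition}

\begin{proof}
Let $k\in\{1,2\}$ and $\alpha\in H^k(F)^T$. The space $X^*$ is aspherical. The section identifies its fundamental group with $\Pi=H_1(F)\rtimes\bZ$, compatibly with the two involutions $\iota$. By Lemma \ref{l:sym}, $\alpha$ has a symmetric lift $a\in H^k(X^*)$. We shall prove that $a$ extends.

Let us first do so over $\bQ$. In the Wang sequence
\begin{equation}\label{eq:wang}
0\to H^{k-1}(F)_T\to H^k(X^*)\to H^k(F)^T\to0,
\end{equation}
where the lower index denotes coinvariants, $\iota^*$ acts by $(-1)^{k-1}$ on the left term and by $(-1)^k$ on the right term. So $\alpha$ has only one symmetric lift with rational coefficients. By the classical invariant cycle theorem, $\alpha$ has a lift $b\in H^k(X^*,\bQ)$ which extends. The class $\frac12(b+(-1)^k\iota^*b)$ is a symmetric lift of $\alpha$, and it extends by Lemma \ref{l:mero}. By uniqueness it is the image of $a$ in $H^k(X^*,\bQ)$.

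The image of $a$ in $H^{k+1}(X,X^*)$ is thus a torsion element. It remains to see that $H^j(X,X^*)$ is torsion free for $j\le3$. Let $D$ be the reduced central fibre and let $\Sigma$ be its singular locus. Since $\Sigma$ is compact, of real codimension at least $4$ in $X$, Lefschetz duality gives $H^j(X,X\m\Sigma)=0$ for $j\le3$. For these $j$, the exact sequence of the triple and the Thom isomorphism give an injection
\[ H^j(X,X^*)\hookrightarrow H^j(X\m\Sigma,X^*)\simeq H^{j-2}(D\m\Sigma). \]
The groups $H^0$ and $H^1$ of a manifold have no torsion, and this ends the proof.
\end{proof}

For $k=1$ and $f$ semistable, this is a particular case of \cite[Theorem 1.3]{AGZ}.


\section{Invariant cycles over a disk}\label{s:disk}

\begin{theorem}\label{t:main}
Let $f:X\to\Delta$ be a degeneration of abelian varieties of dimension $g$. Let $m$ be the least positive integer such that $T^m$ is unipotent, and let $\mu$ be the greatest common divisor of the multiplicities of $X_0$. Then:
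\begin{enumerate}
\item[(a)] $Q^k$ is annihilated by $\operatorname{lcm}(m,\mu)$, for every $k$.
\item[(b)] $Q^{2g}\simeq\bZ/\mu\bZ$.
\item[(c)] If $T$ is unipotent, then the maps
\[ r^k:H^k(X,\bZ)\to H^k(F,\bZ)^T \]
are surjective for all $k$ if and only if $\mu=1$. In particular they are all surjective if $f$ is semistable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a). We first assume that $T$ is unipotent and that $f$ has a section. We have $H^*(F)=\ext^*H^1(F)$ and $(T-1)^2=0$ on $H^1(F)$. By Proposition \ref{p:ring}, the ring $H^*(F)^T$ is generated in degrees $1$ and $2$. By Proposition \ref{p:low}, these generators lie in the image of the ring homomorphism $H^*(X)\to H^*(F)$. Hence $Q^k=0$ for all $k$.

In the general case, let $D_i$ be a component of $X_0$, and put $e:=\operatorname{lcm}(m,m_i)$. We make the base change $t=s^e$ and resolve the singularities, which all lie over $s=0$. This gives a degeneration $f':X'\to\Delta'$ with unipotent monodromy $T^e$, and a proper map $\rho:X'\to X$ which is a covering of degree $e$ over $X^*$. On a small disk transversal to $D_i$ at a general point, $f$ has the form $z\mapsto z^{m_i}$. Setting $z=s^{e/m_i}$, we obtain a section of the base change, and it lifts to a section of $f'$.

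Let $\alpha\in H^k(F)^T$. The set $\rho^{-1}(F)$ consists of $e$ fibres of $f'$, each of them identified with $F$ by $\rho$. By the first case, there is $a'\in H^k(X')$ which restricts to $\alpha$ on one of them. Its restrictions to the others are of the form $T^j\alpha=\alpha$. Therefore $r^k(\rho_*a')=e\alpha$.

So $Q^k$ is annihilated by $\operatorname{lcm}(m,m_i)$ for every $i$, hence by the greatest common divisor of these numbers, which is $\operatorname{lcm}(m,\mu)$.

\smallskip\noindent
(b). The group $H^{2g}(X)\simeq H^{2g}(X_0)$ has a basis dual to the fundamental classes $[D_i]$, and $[F]=\sum_im_i[D_i]$ in $H_{2g}(X)$. So the image of $r^{2g}$ in $H^{2g}(F)\simeq\bZ$ is generated by the $m_i$.

\smallskip\noindent
(c) follows from (a) and (b).
\end{proof}

The theorem may be carried over to other degenerations by the Albanese map.

\begin{corollary}\label{c:curves}
Let $f:X\to\Delta$ be a semistable degeneration, with arbitrary fibre $F$.
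\begin{enumerate}
\item[(a)] The image of the cup product $(\ext^kH^1(F))^T\to H^k(F)$ is contained in the image of $r^k$.
\item[(b)] If $X_K$ is a product of curves, then $r^k$ is surjective for all $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a). Since $X_0$ is reduced, $f$ has a section, and we get an Albanese morphism $X_K\to\operatorname{Alb}(X_K)$ defined over $K$. By resolving a projective model of $\operatorname{Alb}(X_K)$, we obtain a degeneration of abelian varieties $Y\to\Delta$ with a section. The Albanese map identifies the first cohomology group of its general fibre with $H^1(F)$, so its monodromy is unipotent. We now apply Theorem \ref{t:main}(c) to $Y$, and then Lemma \ref{l:mero}.

\smallskip\noindent
(b). Let $F=C_1\times\cdots\times C_n$ be the induced decomposition, and let $\eta_i\in H^2(F)$ be the pull-back of the class of a point of $C_i$. The section provides a $K$-point on each factor of $X_K$, hence $\eta_i$ is the restriction of the class of a divisor of $X$. By the K\"unneth formula, $H^*(F)$ is the direct sum of the $T$-stable subgroups
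\[ \prod_{i\in I}\eta_i\cdot\bigotimes_{j\in J}H^1(C_j),\qquad I\cap J=\emptyset. \]
The tensor product which occurs here is also a $T$-stable direct summand of $\ext^{|J|}H^1(F)$. Its invariants lie in the image of the restriction by (a).
\end{proof}


\section{Invariant cycles over a discrete valuation ring}\label{s:dvr}

In this section $R$ is a strictly henselian discrete valuation ring, $K$ is its fraction field, $I$ is the Galois group of a separable closure $\bar K$, and $\ell$ is a prime invertible in $R$. Cohomology is \'etale cohomology, and $H^k(-,\bZ_\ell):=\varprojlim_j H^k(-,\bZ/\ell^j)$. We omit the Tate twists.

We shall use Gabber's absolute purity theorem and its corollary \cite{Fu}, in the following form. Let $Y$ be a regular noetherian scheme on which $\ell$ is invertible. For a regular divisor $D\subset Y$, one has the exact sequence:
\begin{equation}\label{eq:gysin}
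H^k(Y,\bZ/\ell^j)\to H^k(Y\m D,\bZ/\ell^j)\stackrel{\mathrm{res}}{\longrightarrow}H^{k-1}(D,\bZ/\ell^j).
\end{equation}
Moreover, the groups $H^k(Y,\bZ/\ell^j)$ for $k\le2$ do not change when a closed subset of codimension at least $2$ is removed from $Y$.

\begin{theorem}\label{t:dvr}
Let $A$ be an abelian variety over $K$ with semistable reduction. Let $\cX$ be a regular scheme, proper and flat over $R$, with generic fibre $A$. Then the map
\[ H^k(\cX,\bZ_\ell)\to H^k(A_{\bar K},\bZ_\ell)^I \]
is surjective for every $k$.
\end{theorem}

\begin{proof}
Let $L$ be the $\ell$-adic Tate module of $A$, and $M$ its dual, so that $H^*(A_{\bar K},\bZ_\ell)=\ext^*M$. By Grothendieck's criterion for semistable reduction \cite[Proposition 3.5]{Gr}, $I$ acts on $L$ through its quotient $\bZ_\ell$, and a generator $T$ satisfies $(T-1)^2=0$. In view of Proposition \ref{p:ring}, it suffices to treat an invariant class $\alpha$ of degree $k\in\{1,2\}$.

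The origin of $A$ gives a homomorphism from $\pi_1(A)=\pi_1(A_{\bar K})\rtimes I$ to $\Pi=L\rtimes\bZ_\ell$ which commutes with the involutions. By Lemma \ref{l:sym}, $\alpha$ has a symmetric lift $a\in H^k(A,\bZ_\ell)$. We prove in three steps that $a$ extends to $\cX$.

\smallskip\noindent
\textit{Multiplication by $n$.} The group $I$ has $\ell$-cohomological dimension $1$. So the kernel of $H^k(A,\bZ/\ell^j)\to H^k(A_{\bar K},\bZ/\ell^j)$ is $H^1(I,H^{k-1}(A_{\bar K},\bZ/\ell^j))$, on which $\iota^*$ acts by $(-1)^{k-1}$. For $n\ge 1$, the class $[n]^*a-n^ka$ is symmetric and vanishes on $A_{\bar K}$. Therefore:
\begin{equation}\label{eq:n}
2\,[n]^*a=2n^ka.
\end{equation}

\smallskip\noindent
\textit{Extension to the semi-abelian scheme.} Let $G$ be the identity component of the N\'eron model of $A$. Its special fibre $G_0$ is a semi-abelian variety. The residue of $a$ along $G_0$ lies in $H^{k-1}(G_0,\bZ_\ell)$. This group is torsion free, and $\iota^*$ acts on it by $(-1)^{k-1}$. Since $a$ is symmetric, its residue is zero. By \eqref{eq:gysin}, $a$ extends to $G$ modulo $\ell^j$, for all $j$.

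\smallskip\noindent
\textit{Extension to $\cX$.} Let $\cO$ be the local ring of $\cX$ at a generic point of the special fibre, and let $\kappa$ be its residue field. This is a discrete valuation ring which dominates $R$, and its fraction field $K'$ is the function field of $A$. Let $x\in A(K')$ be the generic point.

A semi-abelian scheme over a discrete valuation ring, with abelian generic fibre, is the identity component of the N\'eron model of that fibre \cite[\S 7.4]{BLR}. We apply this to $G_\cO$. As the component group is finite, there is $n\ge1$ such that $[n]\circ x$ extends to a morphism $\Spec\cO\to G$. By the preceding step, the residue of $x^*[n]^*a$ at the closed point of $\Spec\cO$ is zero. By \eqref{eq:n}, the residue of $x^*a$ is then a torsion element of $H^{k-1}(\kappa,\bZ_\ell)$. This group is $\bZ_\ell$, or a group of homomorphisms into $\bZ_\ell$, so the residue of $x^*a$ is zero.

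Let now $D$ be the reduced special fibre of $\cX$, and let $\Sigma$ be its non-regular locus. Since $D\m\Sigma$ is normal and $k-1\le1$, a class in $H^{k-1}(D\m\Sigma,\bZ/\ell^j)$ is zero if it vanishes at the generic points. By \eqref{eq:gysin}, the class $a$ modulo $\ell^j$ extends to $\cX\m\Sigma$, and hence to $\cX$. The groups $H^k(\cX,\bZ/\ell^j)$ are finite by proper base change, so these extensions can be chosen compatibly for all $j$.
\end{proof}


\section{Families over a curve}\label{s:global}

Deligne's global invariant cycle theorem \cite{De} concerns rational coefficients. For families of abelian varieties over a curve, Theorem \ref{t:main} yields the following integral version.

\begin{theorem}\label{t:global}
Let $f:X\to C$ be a projective morphism from a nonsingular connected complex variety onto a nonsingular curve. Assume that $f$ has a section and that its general fibre $F$ is an abelian variety. Let $U\subset C$ be a dense affine open set over which $f$ is smooth, and assume that the monodromy around each point of $C\m U$ is unipotent. Consider the restriction map
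\[ H^k(X)\to H^k(F)^{\pi_1(U)}. \]
\begin{enumerate}
\item[(a)] If $C$ is affine, this map is surjective for all $k$.
\item[(b)] If $C$ is projective, its cokernel is annihilated by $2$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since there is a section, each fibre has a component of multiplicity $1$. So Theorem \ref{t:main}(c) applies over a small disk $\Delta_c$ around each $c\in C\m U$.

\smallskip\noindent
(a). Let $j:U\to C$ be the inclusion. The morphism of sheaves $R^kf_*\bZ\to j_*j^*R^kf_*\bZ$ is surjective by Theorem \ref{t:main}(c). Its kernel has finite support, so it is surjective on global sections too. A constructible sheaf on an affine curve has no cohomology in degrees $\ge2$. By the Leray spectral sequence, $H^k(X)\to H^0(C,R^kf_*\bZ)$ is then surjective, and (a) follows.

\smallskip\noindent
(b). Let $\alpha\in H^k(F)^{\pi_1(U)}$. Since $U$ is affine, $\alpha$ lifts to some $a\in H^k(f^{-1}(U))$. Put $b:=a+(-1)^k\iota^*a$, which is a lift of $2\alpha$.

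For $c\in C\m U$, Theorem \ref{t:main}(c) gives a class $a_c$ on $f^{-1}(\Delta_c^*)$ which extends to $f^{-1}(\Delta_c)$ and has the same restriction to the fibres as $a$. The difference $a-a_c$ lies in the left term of \eqref{eq:wang}, which is annihilated by $1+(-1)^k\iota^*$. So on $f^{-1}(\Delta_c^*)$ we have $b=a_c+(-1)^k\iota^*a_c$, and this class extends by Lemma \ref{l:mero}. By the Mayer--Vietoris sequence, $b$ extends to $X$.
\end{proof}

We end by showing that neither the factor $2$ in Theorem \ref{t:global}(b), nor the unipotency in Theorem \ref{t:main}(c), can be dropped. Both examples come from one lattice. Let $L_1$ have the basis $x,y,z$, and let $\tau$ be its automorphism of order $4$ given by:
\[ \tau x=y,\qquad \tau y=z-x,\qquad \tau z=z. \]
Let $\pi$ be either $\bZ/4$, with the generator acting by $\tau$, or $\bZ^2$, with the two generators acting by $\tau$ and by $-1$. Put $W:=\ext^2L_1$ and $L:=L_1\oplus W^\vee$. The identity of $W$ defines a $\pi$-invariant class
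\[ \alpha_0\in\ext^2L_1^\vee\otimes W\subset\ext^3L^\vee=H^3(L). \]
The next lemma amounts to the non-vanishing of a characteristic class of Charlap and Vasquez \cite{CV}. For $\pi=\bZ/4$ it is, in substance, the example of Langer and L\"uck \cite{LL}. We give a direct proof of both cases.

\begin{lemma}\label{l:lattice}
In both cases, $\alpha_0$ is not the restriction of a class in $H^3(L\rtimes\pi)$.
\end{lemma}

\begin{proof}
We view the elements of $W$ as $1$-cocycles on the group $W^\vee$. The cup product then gives a $\pi$-equivariant map of cochain complexes
\[ C^*(L_1,W)=C^*(L_1)\otimes W\to C^{*+1}(L). \]
In cohomology it is the inclusion of the $\pi$-stable direct summand $\ext^*L_1^\vee\otimes W$ of $\ext^{*+1}L^\vee$, which has a $\pi$-stable complement. We thus get a morphism from the Hochschild--Serre spectral sequence of $H^*(L_1\rtimes\pi,W)$ to that of $H^{*+1}(L\rtimes\pi)$. It is injective on the second page, and it sends $\id\in\Hom(W,W)^\pi=H^2(L_1,W)^\pi$ to $\alpha_0$.

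Suppose that $\alpha_0$ lifts. Then $d_2(\id)=0$. We also have $d_3(\id)=0$, because in a split extension no differential hits the bottom row. So $\id$ lifts to $H^2(L_1\rtimes\pi,W)$. In the corresponding extension of $L_1\rtimes\pi$ by $W$, the preimage $H$ of $L_1$ is a central extension of $L_1$ by $W$ with commutator pairing $(u,v)\mapsto u\wedge v$. The preimage of $\pi$ acts on $H$ by conjugation, and $W$ acts trivially. Hence $\pi$ acts on $H$, inducing the given actions on $L_1$ and on $W$. Let $\varphi$ be the automorphism of $H$ given by the generator which acts by $\tau$.

\smallskip\noindent
\textit{Case $\pi=\bZ/4$.} Choose a lift $\xi\in H$ of $x$, and put $\eta:=\varphi(\xi)$ and $\zeta:=\xi\varphi(\eta)$. Then $\zeta$ lifts $z$, so $\varphi(\zeta)=\zeta c$ for some $c\in W$. We compute:
\[ \varphi^2(\xi)=\xi^{-1}\zeta,\qquad \varphi^3(\xi)=\eta^{-1}\zeta c,\qquad \varphi^4(\xi)=\zeta^{-1}\xi\zeta\, c\,\tau(c). \]
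The equality $\varphi^4=\id$ forces $(1+\tau)c=\pm\, x\wedge z$, in additive notation. But for $c=c_1\,x\wedge y+c_2\,x\wedge z+c_3\,y\wedge z$ we have:
\[ (1+\tau)c=2c_1\,x\wedge y+(c_2-c_3)\,x\wedge z+(c_1+c_2+c_3)\,y\wedge z. \]
This gives $c_1=0$, $c_3=-c_2$ and $2c_2=\pm1$, which is absurd.

\smallskip\noindent
\textit{Case $\pi=\bZ^2$.} The second generator gives an automorphism $\psi$ of $H$ which commutes with $\varphi$, and acts by $-1$ on $L_1$ and trivially on $W$. For $h\in H$, the element $h\psi(h)$ lies in $W$, and its class modulo $2W$ depends only on the image of $h$ in $L_1$. We obtain a map $q:L_1\to W/2W$ such that
\[ q(u+v)=q(u)+q(v)+u\wedge v,\qquad q(\tau u)=\tau q(u). \]
From $z=x+\tau^2x$ we get $q(z)=(1+\tau^2)q(x)+x\wedge z$. Let us apply $1+\tau$ to this equality. It annihilates $q(z)$, since $\tau z=z$. On the $3$-dimensional space $W/2W$ the operator $\tau$ is unipotent, so $(1+\tau)(1+\tau^2)=(1+\tau)^3=0$. We are left with $(x+y)\wedge z=0$ in $W/2W$, which is false.
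\end{proof}

Let $E$ be an elliptic curve and let $A:=L\otimes E$. This is an abelian variety of dimension $6$ on which $\pi$ acts, and $H_1(A)\simeq L\oplus L$ as a $\pi$-module. Let $\alpha\in H^3(A)^\pi$ be the pull-back of $\alpha_0$ by the first projection. By restricting to the first summand, we deduce from Lemma \ref{l:lattice} that $\alpha$ does not lift to $H^3(H_1(A)\rtimes\pi)$.

\begin{example}\label{e:global}
\emph{The factor $2$ is needed even for an abelian scheme over an elliptic curve.} Take $\pi=\bZ^2$, acting on $\bC$ by translations as the lattice $\bZ[i]$. Let $X:=(A\times\bC)/\pi$ and $C:=\bC/\pi$. Since $\pi$ acts on $A$ through a finite group, $X$ is projective, and $X\to C$ is an abelian scheme. The manifold $X$ is aspherical with fundamental group $H_1(A)\rtimes\pi$. So the invariant class $\alpha$ does not come from $H^3(X)$.
\end{example}

\begin{example}\label{e:local}
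\emph{There is a degeneration of abelian varieties with a section, with $m=4$, and such that $Q^3\neq0$.} Take $\pi=\bZ/4$, acting on $A\times\Delta'$ by $(p,s)\mapsto(\tau p,is)$, where $\Delta'$ is a disk. Let $X$ be a resolution of $(A\times\Delta')/\pi$ which is an isomorphism over $s\neq0$, and let $f:=s^4$. The origin of $A$ gives a section of $f$, and the monodromy is $\tau^{\pm1}$.

Suppose that $\alpha=r^3(a)$. Let $Z$ be a $\pi$-equivariant resolution of the graph of the meromorphic map from $A\times\Delta'$ to $X$, with projections $p_1$ to $A\times\Delta'$ and $p_2$ to $X$. As $p_2$ is $\pi$-invariant, $p_2^*a$ is defined in the equivariant cohomology group $H^3_\pi(Z)$. Its equivariant Gysin image by $p_1$ is a class in
\[ H^3_\pi(A\times\Delta')\simeq H^3(H_1(A)\rtimes\pi) \]
which restricts to $\alpha$ on $A\times\{s\}$ for $s\neq0$. This is a contradiction.
\end{example}

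\begin{question}
Let $f$ be a degeneration of abelian varieties with a section, such that $m$ is square-free. Is $r^k$ surjective for all $k$?
\end{question}


\end{document}
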